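\documentclass[a4paper,11pt]{revtex4}
\usepackage[a4paper, total={7in, 10in}]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=magenta,linkcolor=blue]{hyperref}
\allowdisplaybreaks[4]
\newcommand{\Mp}{M_\mathrm{Pl}}
\newcommand{\PT}{\mathcal{P}_\mathrm{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ef}{\eta_\mathrm{f}}
\newcommand{\OGW}{\Omega_\mathrm{GW}}

\begin{document}

\title{Sharp limits on the inflationary tensor spectrum, and a solvable entropic inflation for ACT, NANOGrav and LIGO-Virgo-KAGRA data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A violation of the null energy condition during inflation can raise the primordial tensor spectrum to the level seen by NANOGrav, and this mechanism was recently combined with the ACT data in entropic cosmology. Existing predictions rest on particular expansion histories. Here we derive two limits that hold for arbitrary histories, with no slow roll approximation. First, a logarithmic average of the tensor tilt obeys an exact sum rule and is smaller than 2 in every expanding universe. Second, if the slow roll parameter never exceeds $\epsilon_+\in[0,1)$, the spectrum cannot fall between widely separated scales by more than the power law $k^{-2\epsilon_+/(1-\epsilon_+)}$ divided by an explicit constant. Both the exponent and the constant are optimal. With a standard radiation era, the median NANOGrav power law and the LIGO-Virgo-KAGRA (LVK) limit then require $\epsilon_+>0.04$, whatever the form of the energy condition violation. We also construct an entropic inflation with a closed form spectrum, which shows that $\epsilon_+=1/9$ is enough. It gives $n_s=0.975$ and $r=0.019$, follows the median NANOGrav power law to within about $15\%$ from 2 to 25 nHz, and respects the LVK and $\Delta N_\mathrm{eff}$ limits with instantaneous reheating.
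\end{abstract}

\maketitle

\section{Introduction}

The early universe is now tested over some eighteen decades in frequency. On the largest scales, the Atacama Cosmology Telescope (ACT), together with Planck, baryon acoustic oscillation and $B$-mode data, gives $n_s=0.9743\pm0.0034$ and $r<0.038$ \cite{ACT1,ACT2}. At nanohertz frequencies, the NANOGrav 15-year data show evidence for a background of gravitational waves (GWs) with $\OGW\propto f^{1.8\pm0.6}$ \cite{NG1}. Near 25 Hz, the LIGO-Virgo-KAGRA (LVK) network finds no background \cite{LVK1,LVK2}. The total energy in GWs is limited by $\Delta N_\mathrm{eff}<0.107$ \cite{GH}.

An inflationary origin of the NANOGrav signal needs a strongly blue tensor spectrum \cite{NG2,Vagnozzi}, and this cannot be a single power law reaching the LVK band \cite{Nemtinova}. The proposed remedies include a modified reheating era or vacuum state \cite{Turgeon,Chowdhury} and phenomenological broken power laws \cite{Benetti,Jiang}. A dynamical source of the blue tilt is a violation of the null energy condition (NEC). Tahara and Kobayashi followed such a phase by inflation at a lower scale, and obtained a peaked spectrum numerically \cite{TK}. Cai and Piao placed it between two slow roll stages, which gives a high frequency plateau \cite{CP}. The latter model, with tilts up to 2, was fitted to NANOGrav in \cite{YZC} and compared with the first three LVK runs in \cite{CL}.

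D'Onofrio, Odintsov and Paul \cite{DOP} realized the plateau scenario in entropic cosmology, where the field equations follow from the thermodynamics of the apparent horizon \cite{CK} with a 4-parameter generalized entropy \cite{NOP}. They argued that it fits ACT and NANOGrav together (see \cite{NO} for later work on the ACT side). The tilt in their analysis is restricted to at most unity, and the fit settles on this boundary. Their plateau was not tested against the LVK or $\Delta N_\mathrm{eff}$ limits. Since all these works adopt a particular $H(N)$, they also leave open which of their conclusions could be changed by a different expansion history.

In the present work we answer this question by an exact sum rule for the rise of the spectrum, Eq.~(\ref{rise}), and a sharp inequality for its fall, Eq.~(\ref{fall}). We also give an entropic model that attains both limiting slopes and has the closed form spectrum (\ref{spectrum}). To our knowledge these three results are new. The question of the steepest growth was raised for scalar perturbations in \cite{BCP}, and the range $n_\mathrm{T}<2$ is well known for a constant slow roll parameter \cite{TK,YZC}. Our tools are classical ones from scattering theory \cite{CS}: the Jost function, the Pr\"ufer angle and the P\"oschl-Teller potential \cite{PT}. Scattering methods have been applied to cosmological reconstruction in \cite{HHJ,MH,SF}.

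\section{Horizon thermodynamics with the 4-parameter generalized entropy}\label{sec-thermo}

We take a spatially flat FLRW universe with scale factor $a$, e-fold number $N$ and slow roll parameter $\epsilon=-d\ln H/dN$, and set $\Mp^2=1/(8\pi G)$. The Bekenstein-Hawking entropy of the apparent horizon is $S=8\pi^2\Mp^2/H^2$. The generalized entropy is \cite{NOP}
\begin{equation}
S_\mathrm{g}=\frac{\cF(S)}{\gamma}\,,\qquad
\cF(S)=\left(1+\frac{\alpha_+}{\beta}S\right)^{\beta}-\left(1+\frac{\alpha_-}{\beta}S\right)^{-\beta},
\end{equation}
with positive parameters. As in \cite{NOP,DOP}, matter is absent during inflation and $\gamma$ varies at the rate $\sigma(N)=d\ln\gamma/dN$. The first law at the horizon then reduces to $dS_\mathrm{g}=0$. Since $d\ln S/dN=2\epsilon$, the field equation is
\begin{equation}
\sigma(N)=2\epsilon\,\frac{S\,\cF_S}{\cF}\,,
\label{field}
\end{equation}
where the suffix denotes a derivative. Because $\cF_S>0$, each history $H(N)$ corresponds to exactly one $\sigma(N)$. We use Eq.~(\ref{field}) without approximating $\cF$.

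\section{Inflation on the ACT scales}\label{sec-ACT}

Let $\sigma=\sigma_0$ be constant during the first stage of inflation, with $N=0$ when the pivot scale $0.05\,\mathrm{Mpc}^{-1}$ exits the horizon. As in \cite{DOP}, we use $r=16\epsilon$ and $n_s=1-2\epsilon-d\ln\epsilon/dN$ on these scales (see also Appendix~\ref{app-scalar}). Differentiating Eq.~(\ref{field}) gives
\begin{equation}
r=\frac{8\sigma_0\cF}{S\cF_S}\,,\qquad
n_s=1-\sigma_0+\frac{r}{8}\,\frac{S\cF_{SS}}{\cF_S}\,.
\label{nsr}
\end{equation}
For $\beta\le1$ the function $\cF$ is concave and vanishes at $S=0$. Hence $S\cF_S\le\cF$ and $r\ge8\sigma_0$. The ranges $\beta\le0.25$ and $\sigma_0\ge0.020$ of \cite{DOP} therefore give $r\ge0.16$ in the full equation. The smaller value found there comes from a solution that drops the unit terms in $\cF$. That step needs $\alpha_-S/\beta\gg1$, which fails at the pivot scale for those parameters.

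The full equation does fit the ACT data at larger $\beta$. We choose
\begin{equation}
\beta=20\,,\qquad \alpha_+/\alpha_-=10^{-9}\,,\qquad \sigma_0=2.3\times10^{-8}\,,\qquad \alpha_-S(N=0)=\beta\,.
\label{params}
\end{equation}
At $N=0$ one has $\cF\simeq1$, $S\cF_S=20\cdot2^{-21}+2\times10^{-8}=9.557\times10^{-6}$ and $S^2\cF_{SS}=-420\cdot2^{-22}=-1.001\times10^{-4}$. Eq.~(\ref{nsr}) yields
\begin{equation}
\boxed{\ n_s=0.9748\,,\qquad r=0.0193\,.\ }
\end{equation}
The scalar amplitude $A_s=2.13\times10^{-9}$ fixes $S(0)=16/(rA_s)=3.9\times10^{11}$, so that $\alpha_-=5.1\times10^{-11}$. We end this stage at $N_1\simeq9.5$, when the mode $k_1$ with present frequency $f_1=10^{-12}\,$Hz exits. From $\cF\propto e^{\sigma_0N}$, the entropy $S$ has grown by $2.6\%$ by then. The tensor amplitude at that instant is
\begin{equation}
\mathcal{P}_1\equiv\frac{2H_1^2}{\pi^2\Mp^2}=\frac{16}{S(N_1)}=4.0\times10^{-11}\,.
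\end{equation}

\section{A solvable stage for the NANOGrav scales}\label{sec-model}

\subsection{Background dynamics}

Let $\eta$ be the conformal time, with a prime for $d/d\eta$ and $\cH=a'/a=aH$. Then $\cH'=(1-\epsilon)\cH^2$. For $N>N_1$ we take
\begin{equation}
a=\bar a\,P_m(\coth\zeta)\,,\qquad \zeta=-k_2\eta>0\,,\qquad m>1\,,
\label{legendre}
\end{equation}
where $P_m$ is the Legendre function and $k_2\gg k_1$. Legendre's equation gives the P\"oschl-Teller form
\begin{equation}
\frac{a''}{a}=(2-\epsilon)\cH^2=\frac{m(m+1)k_2^2}{\sinh^2\zeta}\,.
\label{potential}
\end{equation}
Since $a''>0$ and $a'\to0$ as $\zeta\to\infty$, the universe expands. Put $\coth\zeta=\cosh\chi$. Laplace's integral $P_m=\pi^{-1}\int_0^\pi(\cosh\chi+\sinh\chi\cos\varphi)^m d\varphi$ implies $d\ln P_m/d\chi\le m$, that is, $\cH\le mk_2/\sinh\zeta$. Eq.~(\ref{potential}) then gives
\begin{equation}
\epsilon\le1-\frac1m<1\,,
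\end{equation}
and the first bound is approached as $\zeta\to0$. The expansion is therefore always accelerated, and $\cH$ increases from zero to infinity.

We join Eq.~(\ref{legendre}) to the first stage at the unique $\zeta_1$ where $\cH=k_1$, and fix $\bar a$ by the continuity of $a$. The Hubble parameter is then continuous too. For $k_2\gg k_1$,
\begin{equation}
\zeta_1\simeq\frac12\ln\frac{2m(m+1)k_2}{k_1}\,,\qquad \frac{a_1}{\bar a}\simeq1+\frac{k_1}{2k_2}\,.
\label{junction}
\end{equation}
The function $\sigma(N)$ of this stage follows from Eq.~(\ref{field}), with the same $\alpha_\pm$ and $\beta$ as before.

As an example, $m=2$ gives
\begin{equation}
a=\bar a\,\frac{\cosh2\zeta+2}{\cosh2\zeta-1}\,,\qquad
H=\frac{6k_2}{\bar a}\,\frac{\sinh2\zeta}{(\cosh2\zeta+2)^2}\,.
\end{equation}
The NEC is violated for about one e-fold, until $H$ peaks at $0.68\,k_2/\bar a$ when $\cosh2\zeta=1+\sqrt3$. Afterwards $H$ decreases and $\epsilon\to1/2$. As in \cite{DOP}, inflation is followed by instantaneous reheating. We call that time $\ef$ and write $k_\mathrm{f}=\cH(\ef)$.

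\subsection{Evolution and spectrum of the tensor modes}

In this subsection and the next section, an expansion history means a positive, continuous and piecewise $C^1$ function $H$ on $\eta\le\ef$, with $\epsilon$ equal to a constant below unity at early times. The tensor modes obey the standard equation, also used in \cite{DOP,CP,YZC}, with the Bunch-Davies condition:
\begin{equation}
h_k''+2\cH h_k'+k^2h_k=0\,,\qquad
\lim_{\eta\to-\infty}a\,h_k\,e^{ik\eta}=1\,,\qquad
\PT(k)=\frac{2k^2}{\pi^2\Mp^2}\,|h_k(\ef)|^2\,.
\label{mode}
\end{equation}

It is convenient to work backwards from $\ef$. Let $g$ be the real solution of the mode equation with $g=0$ and $a^2g'=-k$ at $\ef$. Define $u=ag$, $w=-ag'/k$, $\tau=k(\ef-\eta)$ and $x=k/\cH$. Then
\begin{equation}
\frac{du}{d\tau}=w-\frac ux\,,\qquad \frac{dw}{d\tau}=\frac wx-u\,,\qquad \frac{dx}{d\tau}=1-\epsilon\,,\qquad
(u,w)\big|_{\tau=0}=\left(0,\frac1{a_\mathrm{f}}\right).
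\label{uw}
\end{equation}
With $u=\rho\sin\theta$ and $w=\rho\cos\theta$ this becomes
\begin{equation}
\frac{d\theta}{d\tau}=1-\frac{\sin2\theta}{x}\,,\qquad \frac{d\ln\rho}{d\tau}=\frac{\cos2\theta}{x}\,.
\label{prufer}
\end{equation}
The Wronskian $a^2(h_k'g-h_kg')$ is conserved. Evaluating it at $\ef$, at an arbitrary time, and in the far past gives
\begin{equation}
h_k(\ef)=w\,ah_k+u\,\frac{ah_k'}{k}\,,\qquad Z\equiv|h_k(\ef)|^2=\lim_{\tau\to\infty}\rho^2\,.
\label{wronskian}
\end{equation}

\subsubsection{The second stage}

Suppose for the moment that Eq.~(\ref{legendre}) holds for all $\zeta>0$. With $s=k/k_2$, the positive frequency solution for the potential (\ref{potential}) is
\begin{equation}
ah_k=e^{is\zeta}\,{}_2F_1\!\left(-m,m+1;1-is;\tfrac12(1-\coth\zeta)\right).
\end{equation}
For $s=0$ the right hand side equals $P_m(\coth\zeta)$. As $X\to-\infty$,
\begin{equation}
{}_2F_1(-m,m+1;c;X)\simeq\frac{\Gamma(c)\,\Gamma(2m+1)}{\Gamma(m+1)\,\Gamma(c+m)}\,(-X)^m\,.
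\end{equation}
For $k\ll k_\mathrm{f}$ we may let $\ef\to0$. Taking the ratio of the cases $c=1-is$ and $c=1$, we find $\lim\rho^2=\cT_m(s)/\bar a^2$, where
\begin{equation}
\cT_m(s)=\left|\frac{\Gamma(m+1)\,\Gamma(1+is)}{\Gamma(m+1+is)}\right|^2
=\prod_{n=1}^\infty\frac{1+s^2/(n+m)^2}{1+s^2/n^2}\,.
\end{equation}
The value $\rho_1$ at the junction depends only on the later history, so it is the same in this auxiliary background and in the actual one. Eq.~(\ref{prufer}) implies $|d\ln\rho|\le|d\ln a|$, and hence
\begin{equation}
\cT_m\le a_1^2\rho_1^2\le(a_1/\bar a)^4\,\cT_m\,.
\label{rho1}
\end{equation}

\subsubsection{Matching to the first stage}

During the first stage $\epsilon\sim10^{-3}$, and we treat it as de Sitter. Up to a common phase, $ah_k=1+i/x$ and $ah_k'/k=-i$ at the junction, where $x=k/k_1$. Eq.~(\ref{wronskian}) gives
\begin{equation}
\PT=\mathcal{P}_1\,a_1^2\rho_1^2\left[1+x^2-x\sin2\theta_1-\sin^2\theta_1\right].
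\end{equation}
By Eq.~(\ref{prufer}), $0\le\theta\le\tau$ as long as $\tau\le\pi/2$, so $|\sin\theta|\le\tau$ always. At the junction $\tau=xd$, with $d=k_1\zeta_1/k_2$. The last two terms in the bracket are therefore at most $x^2(2d+d^2)$ in magnitude. Combining this with Eq.~(\ref{rho1}), we obtain
\begin{equation}
\boxed{\ \PT(k)=\mathcal{P}_1\left(1+\frac{k^2}{k_1^2}\right)
\left|\frac{\Gamma(m+1)\,\Gamma(1+ik/k_2)}{\Gamma(m+1+ik/k_2)}\right|^2(1+\Delta_k)\,,\ }
\label{spectrum}
\end{equation}
where $1-2d-d^2\le1+\Delta_k\le(1+d)^2(a_1/\bar a)^4$ uniformly in $k$. For the parameters used below, Eq.~(\ref{junction}) gives $|\Delta_k|<4\times10^{-4}$.

The spectrum is flat for $k\ll k_1$, rises as $k^2$ for $k_1\ll k\ll k_2$, and falls as $k^{2-2m}$ for $k\gg k_2$. Eq.~(\ref{spectrum}) also covers both transitions. For $m=2$ it is rational, since $\cT_2=[(1+s^2)(1+s^2/4)]^{-1}$.

We will need the bounds
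\begin{equation}
\cT_m\le1\,,\qquad \cT_m(s)\le\frac{\Gamma(m+1)^2}{(1+s^2)^m}\,,\qquad
I_m\equiv\int_0^\infty s\,\cT_m\,ds\le\frac{\Gamma(m+1)^2}{2(m-1)}\,.
\label{Tbound}
\end{equation}
The first follows from the product formula, and the third from the second. For the second, note that
\begin{equation}
\partial_t^2\ln|\Gamma(t+is)|=\int_0^\infty e^{-(t-1/2)y}\,\frac{y}{2\sinh(y/2)}\,\cos(sy)\,dy\,.
\end{equation}
This is positive for $t\ge1$, because both factors multiplying the cosine have positive cosine transforms. Convexity in $t$ then gives $|\Gamma(m+1+is)/\Gamma(1+is)|\ge|1+is|^m$.

\subsubsection{The spectrum today}

For modes that re-enter the horizon in the radiation era \cite{CF,SS},
\begin{equation}
\OGW h^2=\frac{\Omega_\mathrm{R}h^2}{24}\,\mathcal{G}(f)\,\PT=1.74\times10^{-6}\,\mathcal{G}(f)\,\PT\,,\qquad
\mathcal{G}=\frac{g_\rho}{g_{\rho,0}}\left(\frac{g_{s,0}}{g_s}\right)^{4/3}.
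\label{today}
\end{equation}
Here $g_{\rho,0}=3.38$ and $g_{s,0}=3.93$. The numbers $g_\rho$ and $g_s$ are evaluated at the re-entry temperature $T$, given by
\begin{equation}
f=26.5\,\mathrm{nHz}\,\left(\frac{g_\rho}{106.75}\right)^{1/2}\left(\frac{g_s}{106.75}\right)^{-1/3}\frac{T}{\mathrm{GeV}}\,.
\label{fT}
\end{equation}

\section{Limits on the spectrum for an arbitrary expansion history}\label{sec-limits}

We now drop the particular form (\ref{legendre}). By Eq.~(\ref{field}), the results of this section cover every choice of $\sigma(N)$ and of the entropic parameters. They apply equally to any other theory in which Eq.~(\ref{mode}) holds.

\subsection*{$\boxed{\text{Case (I): the steepest rise}}$}

Sharp features in $H$ make the local tilt $n_\mathrm{T}=d\ln\PT/d\ln k$ oscillate. We therefore average it over a few e-folds in $k$, with a weight of unit integral:
\begin{equation}
\ln\bar{\mathcal{P}}_\mathrm{T}(\kappa)=\frac1\pi\int_{-\infty}^{\infty}\frac{\ln\PT(\kappa e^t)}{\cosh t}\,dt\,,\qquad
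\bar n_\mathrm{T}(\kappa)=\frac{d\ln\bar{\mathcal{P}}_\mathrm{T}}{d\ln\kappa}\,.
\label{average}
\end{equation}
For a power law, $\bar n_\mathrm{T}=n_\mathrm{T}$. In Appendix~\ref{app-rise} we construct, for every expansion history, a function $K_\kappa(\eta)$ with $0<K_\kappa<1$ such that
\begin{equation}
\boxed{\ \bar n_\mathrm{T}(\kappa)=2-2\kappa\int_{-\infty}^{\ef}K_\kappa\,d\eta
=-2\kappa\int_{-\infty}^{\ef}\epsilon\,K_\kappa\,d\eta+\frac{2\kappa}{k_\mathrm{f}}K_\kappa(\ef)\,.\ }
\label{rise}
\end{equation}
The first equality shows that $\bar n_\mathrm{T}<2$, however strongly or often the NEC is violated, and even if inflation is interrupted. The value 2 is approached by Eq.~(\ref{spectrum}) for $k_1\ll\kappa\ll k_2$, so it cannot be lowered. The second equality is an exact version of the slow roll relation $n_\mathrm{T}=-2\epsilon$. It shows that $\bar n_\mathrm{T}>2\kappa/k_\mathrm{f}$ is impossible without NEC violation.

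\subsection*{$\boxed{\text{Case (II): the steepest fall}}$}

Assume now that $\epsilon\le\epsilon_+$ for $\eta\le\ef$, where $0\le\epsilon_+<1$, and put $m=1/(1-\epsilon_+)$. No bound is imposed on how negative $\epsilon$ becomes or how quickly it varies. Let $z_m$ be the first positive root of $J_{m+1/2}(z)=J_{m-1/2}(z)$, and define
\begin{equation}
C_m=\pi z_m\,J_{m+1/2}(z_m)^2\,.
\label{Cm}
\end{equation}
In Appendix~\ref{app-fall} we prove that, for all $k_a<k_b\le k_\mathrm{f}$,
\begin{equation}
\boxed{\ \frac{\PT(k_b)}{\PT(k_a)}\ \ge\ \frac{1}{C_m}\left(\frac{k_b}{k_a}\right)^{-2\epsilon_+/(1-\epsilon_+)}
e^{-m\delta}\,\frac{1-\delta}{1+\delta}\,,\qquad \delta=\left(\frac{k_a}{k_b}\right)^{2/3}.\ }
\label{fall}
\end{equation}
This inequality concerns the spectrum itself, with no averaging. We also show there that neither the exponent nor $C_m$ can be improved as $k_b/k_a\to\infty$. Some values of $C_m$ are listed in Table~\ref{tab-C}.

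\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$\epsilon_+$ & $z_m$ & $C_m$ & Lower bound on $\OGW(25\,\mathrm{Hz})/\OGW(25\,\mathrm{nHz})$\\
\hline
$0$ & $2.043$ & $1.587$ & $0.54$\\
$0.01$ & $2.055$ & $1.591$ & $0.35$\\
$0.04$ & $2.092$ & $1.603$ & $0.095$\\
$1/2$ & $3.204$ & $1.915$ & $4\times10^{-19}$\\
\hline
\end{tabular}
\caption{The constant of Eq.~(\ref{Cm}). The last column follows from Eqs.~(\ref{today}) and (\ref{fall}), with $\delta=10^{-6}$ and $\mathcal{G}(25\,\mathrm{Hz})/\mathcal{G}(25\,\mathrm{nHz})=0.86$.}
\label{tab-C}
\end{table}

\section{Confronting the NANOGrav, LVK and $N_\mathrm{eff}$ data}\label{sec-data}

NANOGrav describes its signal by the strain $h_c=A_\mathrm{GWB}(f/f_\mathrm{yr})^{(3-\gamma_\mathrm{GWB})/2}$. The medians and $90\%$ intervals are $A_\mathrm{GWB}=6.4^{+4.2}_{-2.7}\times10^{-15}$ and $\gamma_\mathrm{GWB}=3.2\pm0.6$ \cite{NG1}. With $\OGW=2\pi^2f^2h_c^2/(3H_0^2)$, the medians correspond to
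\begin{equation}
\OGW h^2=2.6\times10^{-8}\,(f/f_\mathrm{yr})^{1.8}\,,\qquad f_\mathrm{yr}=31.7\,\mathrm{nHz}\,.
\label{NG}
\end{equation}
For LVK we use the $95\%$ limit on a flat spectrum from the first part of the fourth run, $\OGW(25\,\mathrm{Hz})\le2.8\times10^{-9}$ \cite{LVK1}, or $\OGW h^2\le1.3\times10^{-9}$. We have not used the update \cite{LVK2}. A tighter limit strengthens the exclusions below in proportion.

\subsection{Histories that are excluded}

Tensor modes are frozen far outside the horizon. In Eq.~(\ref{fall}) we may therefore take $\ef$ to be any instant well after the LVK modes exit, and the later rise of $\epsilon$ that ends inflation is irrelevant. For $\epsilon_+\le0.04$ the lower bound is almost flat across the LVK band. Provided these modes re-enter during a standard radiation era, Table~\ref{tab-C} gives
\begin{equation}
\OGW h^2(25\,\mathrm{nHz})\lesssim
\begin{cases}
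3.7\times10^{-9} & \text{for}\ \ \epsilon_+=0.01\,,\\
1.4\times10^{-8} & \text{for}\ \ \epsilon_+=0.04\,.
\end{cases}
\label{nogo}
\end{equation}
Eq.~(\ref{NG}) gives $1.7\times10^{-8}$ at this frequency. Thus no history with $\epsilon\le0.04$ reaches the median NANOGrav power law at 25 nHz while respecting the LVK limit.

The benchmark of \cite{DOP} has $\epsilon<0.01$ until long after the LVK modes exit, and its spectrum rises with unit slope up to 100 nHz. A line of unit slope that meets Eq.~(\ref{NG}) at 7.6 nHz reaches $2.6\times10^{-8}$ at 100 nHz. Eq.~(\ref{fall}) then puts the signal at 25 Hz at about seven times the LVK limit or more. Reshaping the NEC violating stage cannot remove this conflict.

Eq.~(\ref{nogo}) is a limit on an amplitude, and we attach no confidence level to its comparison with Eq.~(\ref{NG}). NANOGrav is most sensitive below 10 nHz, and a spectrum that already flattens there is not excluded by this argument.

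\subsection{A history that is allowed}

We take the model of Secs.~\ref{sec-ACT} and \ref{sec-model} with $f_1=10^{-12}\,$Hz and $f_2=50\,$nHz, so that $\mathcal{P}_1k_2^2/k_1^2=0.10$. We consider $m=9/8$ and $m=2$, for which $\epsilon\le1/9$ and $\epsilon\le1/2$ respectively.

The end of inflation is fixed by Eq.~(\ref{fT}) together with $3\Mp^2H_\mathrm{f}^2=\pi^2g_\rho T^4/30$. This gives $N_\mathrm{f}\simeq53$ and $f_\mathrm{f}\simeq3\times10^9\,$Hz for $m=9/8$, and $N_\mathrm{f}\simeq64$ and $f_\mathrm{f}\simeq5\times10^4\,$Hz for $m=2$. In both cases the observed modes satisfy $k\ll k_\mathrm{f}$. Eqs.~(\ref{spectrum}) and (\ref{today}) then give Table~\ref{tab-data}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$f$ & $\mathcal{G}$ & Data & $m=9/8$ & $m=2$\\
\hline
$2.0$ nHz & $0.73$ & $1.8\times10^{-10}$ & $2.0\times10^{-10}$ & $2.0\times10^{-10}$\\
$3.5$ nHz & $0.65$ & $4.9\times10^{-10}$ & $5.5\times10^{-10}$ & $5.5\times10^{-10}$\\
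$7.6$ nHz & $0.52$ & $2.0\times10^{-9}$ & $2.0\times10^{-9}$ & $2.0\times10^{-9}$\\
$25$ nHz & $0.45$ & $1.7\times10^{-8}$ & $1.5\times10^{-8}$ & $1.5\times10^{-8}$\\
$3$ mHz & $0.39$ & -- & $4.9\times10^{-9}$ & $7.5\times10^{-17}$\\
$25$ Hz & $0.39$ & $<1.3\times10^{-9}$ & $5.1\times10^{-10}$ & $1.1\times10^{-24}$\\
\hline
\end{tabular}
\caption{Values of $\OGW h^2$. The data column shows Eq.~(\ref{NG}) and the LVK limit. The first four rows correspond to $T=0.10$, $0.16$, $0.32$ and $1.0$ GeV, with $g_\rho$ and $g_s$ from \cite{Borsanyi}.}
\label{tab-data}
\end{table}

The model agrees with Eq.~(\ref{NG}) to within $15\%$ at the four NANOGrav frequencies listed. Its mean slope between 2 and 25 nHz is $1.7$, or $\gamma_\mathrm{GWB}=3.3$. For comparison, a unit slope means $\gamma_\mathrm{GWB}=4$, which lies outside the $90\%$ interval.

The contribution to the radiation density is $\Delta N_\mathrm{eff}=(5.6\times10^{-6})^{-1}\int\OGW h^2\,d\ln f$ \cite{CF}. We have $\mathcal{G}\le0.45$ for $s\ge1/2$ and $\mathcal{G}\le1$ below. The flat part of the spectrum is negligible, so Eq.~(\ref{Tbound}) gives
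\begin{equation}
\Delta N_\mathrm{eff}\le\frac{1.74\times10^{-7}}{5.6\times10^{-6}}\left(0.45\,I_m+\frac{0.55}{8}\right).
\end{equation}
With $I_{9/8}\le4.5$ and $I_2=\frac43\ln2$, we find $\Delta N_\mathrm{eff}<0.07$ and $\Delta N_\mathrm{eff}<0.02$ respectively. Both lie below the limit $0.107$ \cite{GH}.

\section{Conclusion}

We have determined how fast the vacuum tensor spectrum can rise and fall when the expansion history is left free. The averaged tilt obeys the sum rule (\ref{rise}) and stays below 2. The fall obeys the sharp inequality (\ref{fall}), which involves only the largest value of the slow roll parameter. The entropic model of Eqs.~(\ref{params}) and (\ref{legendre}) attains both limiting slopes. It agrees with the ACT values of $n_s$ and $r$ and with the NANOGrav amplitude and slope, and it satisfies the LVK and $\Delta N_\mathrm{eff}$ limits.

For the median NANOGrav power law, the LVK limit of \cite{LVK1} and a standard radiation era, the smallest admissible value of $\max\epsilon$ therefore lies between $0.04$ and about $1/9$. A millihertz measurement would determine $m$, since the two benchmarks differ there by almost eight orders of magnitude.

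Three limitations remain. First, we have compared the model with published parameter estimates and have not performed a likelihood analysis. Second, $\sigma(N)$ is chosen to produce the desired history, as in \cite{DOP}, and has no microscopic derivation. Third, the calculation is linear, while $H$ reaches about $0.5\,\Mp$ for $m=2$. A large $H$ is unavoidable in this mechanism. Eq.~(\ref{NG}) requires $\PT\simeq0.02$ at 25 nHz, and Eq.~(\ref{ceiling}) at $x=1$ then gives $H\gtrsim0.15\,\Mp$ for every history with $\epsilon\le1/2$. Nonlinear corrections and strong coupling (see \cite{PW} for a related model) must be examined in any fundamental realization.

\appendix

\section{Correspondence with a stable scalar-tensor theory}\label{app-scalar}

Horizon thermodynamics fixes the background, but it does not supply an action for the scalar perturbations. The scalar field description in \cite{DOP} has a negative kinetic term while the NEC is violated. This can be avoided with the action of \cite{CZP},
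\begin{equation}
\mathcal{S}=\int d^4x\sqrt{-g}\left[\frac{\Mp^2}{2}R+P(\phi,X)+\frac{F(\phi)}{2}\,\delta g^{00}R^{(3)}\right],\qquad X=\nabla_\mu\phi\nabla^\mu\phi\,.
\end{equation}
Its tensor modes obey Eq.~(\ref{mode}). According to \cite{CZP}, the curvature perturbation has the Lagrangian $a^3Q_s[\dot{\mathcal{R}}^2-c_s^2(\partial\mathcal{R})^2/a^2]$, with
\begin{equation}
Q_s=\frac{2\dot\phi^4P_{XX}-\Mp^2\dot H}{H^2}\,,\qquad
c_s^2=\frac{\Mp^2}{Q_s}\left(\frac{\dot c_3}{a}-1\right),\qquad
c_3=\frac aH\left(1+\frac{2F}{\Mp^2}\right).
\end{equation}
Take $\phi=t$ and $P=-\Mp^2(\dot H+3H^2)+\Mp^2\dot HX+\frac12M_2^4(1+X)^2$, which reproduces any given $H(t)$. For any positive function $Q_s(t)$, choose $M_2^4$ and $F$ such that
\begin{equation}
2M_2^4=H^2Q_s+\Mp^2\dot H\,,\qquad \dot c_3=a\left(1+Q_s/\Mp^2\right).
\end{equation}
Then $c_s=1$, and there is neither a ghost nor a gradient instability.

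For $N\le5$ we set $Q_s=\epsilon\Mp^2$ and $c_3=a/H$. Then $M_2=F=0$, and the canonical formulas of Sec.~\ref{sec-ACT} apply. For $N>5$ we continue with $a\sqrt{Q_s}\propto1/|\eta|$. The logarithmic derivative of $a\sqrt{Q_s}$ changes by only a few per cent at $N=5$, where $\cH/k_1\simeq0.01$. The scalar modes then evolve as in de Sitter space, and their spectrum stays near $2\times10^{-9}$ on all smaller scales. Thus a linearly stable completion exists in which the scalar spectrum is not enhanced. It is not unique.

\section{Derivation of the sum rule of Case (I)}\label{app-rise}

Define the Jost function $\cJ(k)=a_\mathrm{f}\,e^{ik\ef}h_k(\ef)$. The potential $a''/a$ is integrable on $(-\infty,\ef]$. By the usual Volterra equation \cite{CS}, $\cJ$ is analytic for $\mathrm{Im}\,k>0$, is continuous up to the real axis away from $k=0$, and tends to 1 as $|k|\to\infty$. If $\epsilon_0$ is the initial value of $\epsilon$, the Hankel solution of the initial stage gives $\cJ\propto k^{-m_0}$ as $k\to0$, where $m_0=1/(1-\epsilon_0)$.

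The function $\cJ$ has no zeros. For real $k$, the Wronskian of $h_k$ and $h_k^*$ is nonzero. For $\mathrm{Im}\,k>0$, a zero would imply $\int a^2|h_k'|^2d\eta=k^2\int a^2|h_k|^2d\eta$, which is impossible since $k^2$ is not a positive number.

Hence $\ln|\cJ\,k^{m_0}/(k+i)^{m_0}|$ is bounded and harmonic in the upper half plane, and it equals its Poisson integral. The functions $\ln|k|$ and $\ln|k+i|$ also equal their Poisson integrals. On the real axis $|\cJ|$ is even in $k$, so the Poisson kernel at $k=i\kappa$ reduces to the weight in Eq.~(\ref{average}). Therefore
\begin{equation}
\bar{\mathcal{P}}_\mathrm{T}(\kappa)=\frac{2\kappa^2\,\cJ(i\kappa)^2}{\pi^2\Mp^2a_\mathrm{f}^2}\,.
\label{poisson}
\end{equation}

At $k=i\kappa$, put $y=h'/(\kappa h)$ and $b=-\kappa g/g'$, where $g$ is the solution that vanishes at $\ef$. These satisfy
\begin{equation}
y'=\kappa(1-y^2)-2\cH y\,,\qquad b'=-\kappa(1-b^2)+2\cH b\,,\qquad b(\ef)=0\,.
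\label{riccati}
\end{equation}
In the initial stage, $y$ is the ratio of the Macdonald functions of orders $m_0-\frac12$ and $m_0+\frac12$. It lies in $(0,1)$, and $1-y=1/x+O(x^{-2})$, where now $x=\kappa/\cH$. Since $y'>0$ at $y=0$ and $y'<0$ at $y=1$, we have $0<y<1$ at all times. The same argument run backwards gives $0\le b<1$. Moreover $b\to1$ in the far past, because $g$ is independent of $h$ and so grows there. Define
\begin{equation}
\lambda=\frac{b}{1+by}\,,\qquad K_\kappa=1-y-\lambda(1-y^2)=\frac{(1-y)(1-b)}{1+by}\,.
\end{equation}
Clearly $0<K_\kappa<1$.

With $\xi=\kappa\,\partial y/\partial\kappa$, Eq.~(\ref{riccati}) gives
\begin{equation}
\xi'=\kappa(1-y^2)-2(\kappa y+\cH)\xi\,,\qquad \lambda'=-\kappa+2(\kappa y+\cH)\lambda\,.
\end{equation}
Hence $(\lambda\xi)'=\kappa[\lambda(1-y^2)-\xi]$, and $\lambda\xi$ vanishes at both ends. Now $\ln\cJ(i\kappa)=\int(\cH+\kappa y-\kappa)\,d\eta$, so
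\begin{equation}
\frac{d\ln\cJ(i\kappa)}{d\ln\kappa}=\kappa\int_{-\infty}^{\ef}(y-1+\xi)\,d\eta=-\kappa\int_{-\infty}^{\ef}K_\kappa\,d\eta\,.
\end{equation}
All integrands are $O(\eta^{-2})$ in the past, which justifies differentiating under the integral. With Eq.~(\ref{poisson}), this is the first equality in Eq.~(\ref{rise}).

The same equations give
\begin{equation}
K_\kappa'=2\cH\left[y-\lambda(1+y^2)\right],\qquad (\lambda y)'=-\kappa\left[y-\lambda(1+y^2)\right].
\end{equation}
Thus $(xK_\kappa+2\lambda y)'=x'K_\kappa=-\kappa(1-\epsilon)K_\kappa$. The quantity $xK_\kappa+2\lambda y$ tends to 1 in the far past, so
\begin{equation}
\kappa\int_{-\infty}^{\ef}(1-\epsilon)K_\kappa\,d\eta=1-\frac{\kappa}{k_\mathrm{f}}K_\kappa(\ef)\,.
\end{equation}
This gives the second equality in Eq.~(\ref{rise}).

\section{Derivation of the inequality of Case (II)}\label{app-fall}

Fix $k\le k_\mathrm{f}$. Since $\epsilon<1$, we can use $x=k/\cH$ as the time variable; it increases towards the past. The assumption $\epsilon\le\epsilon_+$ reads
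\begin{equation}
0<\mu\le m\,,\qquad \mu\equiv\frac{d\tau}{dx}=\frac1{1-\epsilon}\,,\qquad m\ge1\,.
\end{equation}
We bound $Z$ from above at an instant when the mode is outside the horizon, and from below at an instant when it is inside.

\subsection{Two preliminary facts}

Let $E=x\rho^2-2uw=\rho^2(x-\sin2\theta)$. Eq.~(\ref{uw}) gives $dE/dx=\rho^2$, whatever $\mu$ is. Since $E>0$ at $\ef$, it stays positive. Thus $\sin2\theta<x$, the angle $\theta$ increases without bound, and $0\le\theta<\pi/4$ while $x\le1$.

From $(x-1)\rho^2\le E\le(x+1)\rho^2$, the ratio $E/(x+1)$ is nondecreasing, and $E/(x-1)$ is nonincreasing for $x>1$. Both tend to $Z$. Therefore
\begin{equation}
\frac{E}{x+1}\le Z\le\frac{E}{x-1}\qquad(x>1)\,.
\label{sandwich}
\end{equation}

Next, put $z=mx$ and
\begin{equation}
v=\sqrt{\frac{\pi z}{2}}\,H^{(1)}_{m+1/2}(z)\,,\quad p=\sqrt{\frac{\pi z}{2}}\,H^{(1)}_{m-1/2}(z)\,,\quad
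A=|p|^2\,,\quad B=|v|^2\,,\quad D=\mathrm{Re}(pv^*)\,.
\end{equation}
The pair $(v,p)$ solves the equations (\ref{uw}) for $(u,w)$ when $\mu=m$. This fact and the Hankel Wronskian give
\begin{equation}
A_z=\frac{2A}{x}-2D\,,\qquad B_z=2D-\frac{2B}{x}\,,\qquad D_z=A-B\,,\qquad AB-D^2=1\,.
\label{ABD}
\end{equation}
Also $A,B\to1$ and $D\to0$ as $z\to\infty$.

Nicholson's formula (\cite{Watson}, \S\S13.73--13.74) shows that $|H^{(1)}_\nu(z)|$ increases with $\nu\ge0$, and that $z|H^{(1)}_\nu(z)|^2$ is nonincreasing in $z$ for $\nu\ge1/2$. Hence $B>A$ and $A_z\le0$, and therefore
\begin{equation}
D\ge\frac Ax>0\,,\qquad \frac DB<\frac AD\le x\,.
\label{Dbounds}
\end{equation}
Since $d\ln(x^{2m}B)/dz=2D/B$ lies between $0$ and $2x$, we get
\begin{equation}
B_0\le x^{2m}B\le B_0\,e^{mx^2}\,,\qquad B_0\equiv\lim_{x\to0}x^{2m}B\,.
\label{Bbounds}
\end{equation}

Finally, define
\begin{equation}
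V=|up-wv|^2=Au^2+Bw^2-2Duw\,.
\end{equation}
It is constant wherever $\mu=m$, and $V/\rho^2\to1$ as $x\to\infty$. So $V$ at a given instant is the value $Z$ would take if $\epsilon$ were replaced by $\epsilon_+$ at all earlier times. We call this the comparison history.

\subsection{Upper bound outside the horizon}

Choose an instant with $x\le1$, and mark the corresponding comparison history by a hat. With $\theta$ as the variable, Eq.~(\ref{prufer}) reads
\begin{equation}
\frac{dx}{d\theta}=\frac{x}{\mu\,(x-\sin2\theta)}\,,\qquad \frac{d\ln\rho^2}{d\theta}=\frac{2\cos2\theta}{x-\sin2\theta}\,.
\label{thetaeq}
\end{equation}
The first equation and $\mu\le m$ give $x(\theta)\ge\hat x(\theta)$. The second then gives $\rho\le\hat\rho$ up to $\theta=\pi/4$. At that angle $x>1$ and $E=(x-1)\rho^2$, so Eq.~(\ref{sandwich}) yields
\begin{equation}
Z\le\rho^2\big|_{\pi/4}\le\hat\rho^2\big|_{\pi/4}=\frac{2V}{(A+B-2D)|_{\hat z}}\,,\qquad \hat z=m\,\hat x(\pi/4)\,.
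\label{step}
\end{equation}

Consider the regular solution for $\mu=m$,
\begin{equation}
(u,w)=\sqrt{\pi z/2}\,\big(J_{m+1/2}(z),\,J_{m-1/2}(z)\big)\,.
\label{regular}
\end{equation}
It has $V=1$, and it first reaches $\theta=\pi/4$ at $z_m$, where $\rho^2=C_m$. Hence $(A+B-2D)|_{z_m}=2/C_m$. Its $E$ increases from zero, so $z_m>m$.

At $x=k/k_\mathrm{f}$ the angle of the regular solution is positive, while that of the comparison history is zero. Since $\mu\le m$, the latter angle can never overtake the former. Thus $\hat z\ge z_m$. By Eq.~(\ref{ABD}),
\begin{equation}
(A+B-2D)_z=2(B-A)(1-1/x)>0\qquad\text{for}\ \ z>m\,.
\end{equation}
Eq.~(\ref{step}) therefore gives $Z\le C_mV$.

At the chosen instant, $0\le u<w$ and $A\le xD\le D$, so $V\le Bw^2$. Also $d(aw)/d\tau=-au\le0$ between $\ef$ and that instant, so $aw\le1$. With Eq.~(\ref{Bbounds}),
\begin{equation}
Z\le\frac{C_mB}{a^2}\le\frac{C_mB_0\,e^{mx^2}}{a^2x^{2m}}\qquad(x\le1)\,.
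\label{ceiling}
\end{equation}

\subsection{Lower bound inside the horizon}

Let $W=a^2x^{2m}V$. Using $d\ln a/dx=-\mu/x$ and Eqs.~(\ref{uw}) and (\ref{ABD}), one finds
\begin{equation}
\frac{dW}{dx}=(m-\mu)\,a^2x^{2m}\,\Xi\,,\qquad
\Xi=\left(\frac{4A}{x}-2D\right)u^2+2Dw^2-2\left(A-B+\frac{2D}{x}\right)uw\,.
\end{equation}
We show that $\Xi\ge0$.

For $x\le1$ we use the algebraic identity
\begin{equation}
w\,\Xi=2uV+2(Dw-Au)\,E/x\,.
\end{equation}
Here $0\le u<w$, $A\le D$ and $E>0$, so the right hand side is positive.

For $x\ge1$, Eq.~(\ref{ABD}) shows that the quadratic form $\Xi$ has determinant $4-\Sigma^2$, where $\Sigma=A+B-2D/x$. We have $\Sigma_z=2D/(mx^2)>0$ and $\Sigma\to2$ at infinity, so $\Sigma<2$. Also $\Sigma>0$, because $A+B\ge2\sqrt{AB}>2D$. The determinant and the coefficient of $w^2$ are both positive, so $\Xi$ is positive definite.

Thus $W$ is nondecreasing in $x$. At $\ef$ it equals $x^{2m}B\ge B_0$, so $V\ge B_0/(a^2x^{2m})$ at all times. At an instant with $x>1$, Eq.~(\ref{sandwich}) gives $Z\ge E/(x+1)$. Applied to the comparison history, it gives $V\le E/(x-1)$. Therefore
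\begin{equation}
Z\ge\frac{x-1}{x+1}\,\frac{B_0}{a^2x^{2m}}\qquad(x>1)\,.
\label{floor}
\end{equation}

\subsection{Combination and optimality}

Consider the instant at which $\cH=(k_a^2k_b)^{1/3}$. There $x^2=\delta$ for the mode $k_a$, and $x=1/\delta$ for the mode $k_b$. Apply Eq.~(\ref{ceiling}) to $k_a$ and Eq.~(\ref{floor}) to $k_b$, and use $\PT\propto k^2Z$. The factors $B_0$, $a$ and $\cH$ cancel in the ratio. Since $2-2m=-2\epsilon_+/(1-\epsilon_+)$, the result is Eq.~(\ref{fall}).

To see that it is optimal, let $k_\mathrm{f}\to\infty$ and take $\epsilon=\epsilon_+$ for $\cH\ge mk_a/z_m$. In this stage $(u,w)$ is proportional to $k^{-m}$ times the solution (\ref{regular}). Let it be preceded by an arbitrarily short NEC violating stage, during which $\cH$ rises from an arbitrarily small value. In the limit, $\rho$ does not change during the short stage, by Eq.~(\ref{prufer}), or before it, by Eq.~(\ref{sandwich}). Hence
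\begin{equation}
\PT(k)\propto k^{2-2m}\,\frac{\pi z}{2}\left[J_{m+1/2}(z)^2+J_{m-1/2}(z)^2\right],\qquad z=\frac{z_mk}{k_a}\,.
\end{equation}
The factor multiplying $k^{2-2m}$ equals $C_m$ at $k=k_a$ and tends to 1 for $k\gg k_a$. So Eq.~(\ref{fall}) is saturated as $k_b/k_a\to\infty$.

\end{document}
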